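\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\title{A Common Toughness Threshold for Dense Regular Graphs\\ and Locally Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chv\'atal conjectured that every sufficiently tough graph is
Hamiltonian. Shan recently showed that, for large dense almost regular
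graphs, toughness $4$ is enough and toughness $3/2$ is not. We identify
the optimal constant in this theorem with the threshold $t_*$ of a
routing problem that involves no degree condition, and we prove that
$9/4\le t_*\le4$. In particular, there are $2$-tough non-Hamiltonian
regular graphs of linear degree. The same constant $t_*$ is the exact
threshold for three further classes: dense graphs with sublinear
independence number, graphs that can be partitioned into large cliques,
and $K_{1,r}$-free graphs of large minimum degree. None of these classes
requires regularity, and the last two contain arbitrarily large graphs
of bounded degree. The value of $t_*$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $c(H)$ for the number of components of a graph $H$. For a real
number $t\ge0$, a graph $G$ is \emph{$t$-tough} if $|S|\ge t\,c(G-S)$
whenever $S\subseteq V(G)$ and $c(G-S)\ge2$. This notion was introduced
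together with the following conjecture.

\begin{conjecture}[Chv\'atal~\cite{Chvatal}]\label{conj:chvatal}
For some constant $t_0$, all $t_0$-tough graphs with at least three
vertices are Hamiltonian.
\end{conjecture}

For many years $t_0=2$ was the expected value, until Bauer, Broersma,
and Veldman~\cite{BBV} found $t$-tough non-Hamiltonian graphs for every
$t<9/4$. Their examples are far from regular. On the positive side,
Kaiser and Vr\'ana~\cite{KV} proved that $5$-connected claw-free graphs
of minimum degree at least $6$ are Hamiltonian, and Chen and
Tang~\cite{ChenTang} proved that toughness $2$ suffices for chordal
graphs. For arbitrary graphs, Segal and Verstra\"ete~\cite{SV} obtained
cycles of polynomial length from toughness $15$, and Christoph, Hunter,
and Sudakov~\cite{CHS} obtained almost spanning cycles from
polylogarithmic toughness. Earlier work is surveyed in~\cite{BBS}.

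Our starting point is a result whose hypotheses involve only toughness
and degrees.

\begin{theorem}[Shan~{\cite[Theorem~1.3]{Shan}}]\label{thm:shan}
Given $\alpha>0$, there are $\varepsilon>0$ and $n_0$ such that every
$4$-tough graph $G$ of order $n\ge n_0$ with $\delta(G)\ge\alpha n$ and
$\Delta(G)-\delta(G)\le\varepsilon n$ is Hamiltonian.
\end{theorem}

Shan also showed that $4$ cannot be replaced by
$3/2$~\cite[Proposition~1.4]{Shan}. This leaves two questions. What is
the optimal constant? And does it depend on density and regularity?
We show that the optimal constant is the threshold of a routing
problem, and that the same threshold governs classes of graphs that are
neither dense nor regular.

A \emph{system} is a pair $(H,\cU)$, where $H$ is a graph and $\cU$ is
a partition of $V(H)$ into at least two independent sets, called
\emph{clusters}. Given a partition of $\cU$ into classes, a
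\emph{cover} of this partition is a set of vertices that meets every
edge of $H$ joining clusters of different classes. The system is
\emph{$t$-tough} if, for every $s\ge2$, every cover of a partition into
$s$ classes has at least $ts$ vertices. A \emph{tour} is a family of
vertex-disjoint paths of $H$, each with its ends in two different
clusters, with the following property: the multigraph on $\cU$ that has
one edge for each path, joining the clusters of its ends, is connected
and has only even degrees. Put
\[
t_*=\sup\{t:\text{some $t$-tough system has no tour}\}.
\]

Our main result consists of the next two theorems. As usual, a graph is
\emph{$K_{1,r}$-free} if it has no induced subgraph isomorphic to
$K_{1,r}$.

\begin{theorem}\label{thm:above}
Let $t>t_*$.
\begin{enumerate}[label=(\alph*)]
\item For every $\alpha>0$, there are $\varepsilon>0$ and $n_0$ such
that every $t$-tough graph $G$ of order $n\ge n_0$ with
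$\delta(G)\ge\alpha n$ and $\Delta(G)-\delta(G)\le\varepsilon n$ is
Hamiltonian.
\item For every $\alpha>0$, there are $\varepsilon>0$ and $n_0$ such
that every $t$-tough graph $G$ of order $n\ge n_0$ with
$\delta(G)\ge\alpha n$ and independence number at most $\varepsilon n$
is Hamiltonian.
\item There is an integer $m$ such that every $t$-tough graph whose
vertex set can be partitioned into cliques of size at least $m$ is
Hamiltonian.
\item For every $r\ge3$, there is an integer $d$ such that every
$t$-tough $K_{1,r}$-free graph of minimum degree at least $d$ is
Hamiltonian.
\end{enumerate}
Statements (a) and (b) also hold for $t=4$.
\end{theorem}

Below $t_*$, a single family of graphs violates all four statements,
and its members do not even have almost spanning cycles.

\begin{theorem}\label{thm:below}
Let $0<t<t_*$. There is a constant $K$ such that, for every
sufficiently large odd integer $D$, some $t$-tough $D$-regular graph $G$
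of order $n\le KD$ has the following properties. Its independence
number is at most $K$, its vertex set can be partitioned into cliques
of size at least $D/K$, and each of its cycles misses at least $D/2$
vertices.
\end{theorem}

Thus $t_*$ is the optimal constant in Theorem~\ref{thm:shan}, and
restricting that theorem to regular graphs does not change the
constant. We have the following bounds.

\begin{theorem}\label{thm:bounds}
We have $9/4\le t_*\le4$. Moreover, for every sufficiently large odd
integer $D$, there is a $2$-tough non-Hamiltonian $D$-regular graph
with at most $11(D+3)$ vertices.
\end{theorem}

This raises the lower bound for dense regular graphs from $3/2$ to the
value obtained in~\cite{BBV} for unrestricted graphs. The system that
we use is an adaptation of the construction in~\cite{BBV}. The upper
bound comes from a tree-packing lemma of Shan, which also yields an
explicit form of Theorem~\ref{thm:above}(c).

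\begin{theorem}\label{thm:cliques}
Let $m\ge5$. Every $\frac{4m}{m-4}$-tough graph whose vertex set can be
partitioned into cliques of size at least $m$ is Hamiltonian.
\end{theorem}

Jackson and Wormald~\cite{JW} asked whether all $4$-connected
$K_{1,4}$-free graphs are Hamiltonian. The case $r=4$ of the next
corollary shows that connectivity $13$ is enough when the minimum degree
is large.

\begin{corollary}\label{cor:star}
For every $r\ge3$, there is an integer $d$ such that every
$(4r-3)$-connected $K_{1,r}$-free graph of minimum degree at least $d$
is Hamiltonian.
\end{corollary}

These results fall short of a full answer. We do not determine $t_*$,
we do not improve the upper bound $4$, and we do not address
Conjecture~\ref{conj:chvatal} outside the four classes above.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} recalls the results on robust expanders that
we need and establishes the basic properties of tours. The sufficient
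conditions for Hamiltonicity are proved in Section~\ref{sec:above}, and
the non-Hamiltonian graphs are constructed in Section~\ref{sec:below}.

\medskip
\noindent\textbf{Conventions and notation.}
Graphs are finite and simple. Auxiliary multigraphs and digraphs may
have loops, and a loop of a multigraph contributes two to the degree.
A multigraph is \emph{even} if all its degrees are even. We write
$G[U]$ for the subgraph induced by $U$, and $G[A,B]$ for the bipartite
subgraph formed by the edges between disjoint sets $A$ and $B$. We let
$[q]=\{1,\ldots,q\}$. In a hierarchy $a\ll b\ll c$, the constants are
positive and are chosen from right to left, each sufficiently small in
terms of those already chosen.

\section{Preliminaries}\label{sec:prelim}

Given disjoint pairs $\{x_1,y_1\},\ldots,\{x_p,y_p\}$ of vertices of a
graph, a \emph{spanning linkage} for these pairs is a family of
vertex-disjoint paths $Q_1,\ldots,Q_p$ that cover all the vertices and
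such that $Q_i$ joins $x_i$ to $y_i$. In each of our four classes, we
will divide the graph into clusters that have spanning linkages, and we
will connect the clusters by a tour.

\subsection{Robust expanders and spanning linkages}\label{sec:robust}

Let $G$ have $n$ vertices, and for $S\subseteq V(G)$ let $R_\nu(S)$ be
the set of vertices with at least $\nu n$ neighbors in $S$. We call $G$
a \emph{robust $(\nu,\tau)$-expander} if $|R_\nu(S)|\ge|S|+\nu n$
whenever $\tau n\le|S|\le(1-\tau)n$. A bipartite graph with ordered
bipartition $(A,B)$ is a \emph{bipartite robust $(\nu,\tau)$-expander}
if the same inequality holds for all $S\subseteq A$ with
$\tau|A|\le|S|\le(1-\tau)|A|$. Both properties are preserved when
$\tau$ is increased.

We use the robust partition theorem of K\"uhn, Lo, Osthus, and
Staden~\cite[Theorem~5.1]{KLOS} in the following form, which is derived
in~\cite[Section~3]{Shan}.

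\begin{theorem}[\cite{KLOS}]\label{thm:partition}
Let $0<\alpha,\tau<1$, let $q_0=\lceil2/\alpha\rceil$ and
$\eta=\alpha/(4q_0)$, and let $f\colon(0,1)\to(0,1)$ be nondecreasing.
There are $\varepsilon>0$ and $n_0$ with the following property. If $G$
has order $n\ge n_0$, $\delta(G)\ge\alpha n$, and
$\Delta(G)-\delta(G)\le\varepsilon n$, then there are reals $\rho,\nu$
with $1/n\le\rho\le\nu\le\tau$ and $\rho\le f(\nu)$, and a partition of
$V(G)$ into sets $V_1,\ldots,V_k,A_1,B_1,\ldots,A_\ell,B_\ell$, such
that
\begin{enumerate}[label=(\roman*)]
\item $k+2\ell\le q_0$;
\item each $G[V_i]$ is a robust $(\nu,\tau)$-expander of minimum degree
at least $\eta n$;
\item each $G[A_j,B_j]$ is a bipartite robust $(\nu,\tau)$-expander of
minimum degree at least $\eta n$, and
$\bigl||A_j|-|B_j|\bigr|\le\rho n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollary~6.9]{KLOS}}, {\cite[Lemma~2.4]{Shan}}]
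\label{thm:linkage}
Let $1/n\ll\nu\ll\tau\ll\eta<1$ and $1\le p\le\nu^4n/10^6$. Let $G$ be
a graph of order $n$ with $\delta(G)\ge\eta n$, and fix $p$ disjoint
pairs of its vertices. Then $G$ has a spanning linkage for these pairs
in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $G$ is a robust $(\nu,\tau)$-expander.
\item $G$ is a bipartite robust $(\nu,\tau)$-expander with bipartition
$(A,B)$, and the number of pairs contained in $A$ minus the number
contained in $B$ equals $|A|-|B|$.
\end{enumerate}
\end{theorem}

For graphs with small independence number, two other results take the
place of these theorems.

\begin{lemma}[Bohman, Frieze, Krivelevich, and Martin~\cite{BFKM}]
\label{lem:bfkm}
The vertex set of a graph of order $n$ and minimum degree $\delta>0$
can be partitioned into sets of size at least $\delta/8$, each inducing
a subgraph of connectivity at least $\delta^2/(16n)$.
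\end{lemma}

\begin{theorem}[Chv\'atal and Erd\H os~\cite{CE}]\label{thm:ce}
If the connectivity of a graph exceeds its independence number, then
any two of its vertices are joined by a Hamiltonian path.
\end{theorem}

\subsection{Tours}\label{sec:tours}

The following is the case $k=2$ of~\cite[Lemma~2.6]{Shan}.

\begin{lemma}[Shan]\label{lem:trees}
Let $G$ be a graph with $4c(G-S)\le|S|+5$ for all $S\subseteq V(G)$, and
let $\cU$ be a partition of $V(G)$ into $q\ge2$ sets of size at least
$2(q-1)$. Then $G$ has a matching that becomes a union of two
edge-disjoint spanning trees on $\cU$ when each set of $\cU$ is
identified to a vertex.
\end{lemma}

The condition on the sizes of the sets can be removed by padding.

\begin{lemma}\label{lem:four}
Let $(H,\cU)$ be a system in which every cover of a partition into
$s\ge2$ classes has at least $4s-5$ vertices. Then $(H,\cU)$ has a
tour.
\end{lemma}

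\begin{proof}
Let $q=|\cU|$. Add $2q$ new vertices to each cluster, and make each
enlarged cluster a clique. Call the resulting graph $G$, and suppose
that $c(G-S)=s\ge2$. What remains of an enlarged cluster in $G-S$ is
empty or lies in one component. Group the clusters according to these
components, and put the completely deleted clusters in any one of the
classes. This is a partition of $\cU$ into $s$ classes, and
$S\cap V(H)$ is a cover of it. Hence $4s\le|S|+5$, and
Lemma~\ref{lem:trees} applies to $G$.

The matching that it provides lies in $H$, since the new vertices have
no neighbors outside their own clusters. Let $T_1,T_2$ be the two
spanning trees on $\cU$. The tree $T_2$ contains a subgraph $J$ with
the same odd-degree vertices as $T_1$. Then $T_1\cup J$ is connected,
spanning, and even, as observed by Jaeger~\cite{Jaeger}. The
corresponding edges of $H$ form a tour.
\end{proof}

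Call a real number $t$ \emph{good} if every $t$-tough system has a
tour. Every $t>t_*$ is good by definition, and $4$ is good by
Lemma~\ref{lem:four}.

Now let $G$ be a graph, and let $\cU$ be a partition of $V(G)$, whose
members we again call clusters. If $|\cU|\ge2$, deleting the edges
inside the clusters gives a system, which we denote by $G_\cU$. A
\emph{connector} is a nonempty family of vertex-disjoint paths of $G$,
each with at least one edge, whose multigraph on $\cU$ is connected and
even. Here a path may have both ends in the same cluster, in which case
it gives a loop. Every tour of $G_\cU$ is a connector.

\begin{lemma}\label{lem:assemble}
Let $G$ have at least three vertices, let $\cP$ be a connector for a
partition $\cU$, and let $I$ be the set of interior vertices of the
paths of $\cP$. Suppose that, for each $U\in\cU$ and each division into
pairs of the ends of paths of $\cP$ lying in $U$, the graph
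$G[U\setminus I]$ has a spanning linkage for these pairs. Then $G$ is
Hamiltonian.
\end{lemma}

\begin{proof}
Take an Euler circuit of the multigraph of $\cP$. Each time it passes
through a cluster, pair the end at which it arrives with the end from
which it leaves. Every cluster receives at least one pair. Choose a
spanning linkage for the pairs in each cluster. Following the Euler
circuit, and alternating between the paths of $\cP$ and the paths of
the linkages, we visit every vertex of $G$ exactly once.
\end{proof}

\begin{lemma}\label{lem:small}
Let $t\ge2$ be good, let $G$ be $t$-tough, and let $\cU$ be a partition
of $V(G)$ into $q$ sets of size at least $tq$. Then there is a
connector whose paths have at most $2q^2$ vertices in total.
\end{lemma}

\begin{proof}
If $q=1$, any edge of $G$ will do, so let $q\ge2$. Suppose that a
partition of $\cU$ into $s\ge2$ classes has a cover $S$ with $|S|<ts$.
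Every cluster then has a vertex outside $S$, so $c(G-S)\ge s$. This
contradicts the toughness of $G$. Thus $G_\cU$ is $t$-tough, and we may
choose a tour $\cP$ of $G_\cU$ with as few edges of $G$ as possible.

Suppose that a path $v_0\cdots v_h$ of $\cP$ has two vertices $v_i,v_j$
in the same cluster, where $i<j$. Replace it by $v_0\cdots v_i$ and
$v_j\cdots v_h$, discarding either of these if its ends lie in one
cluster. The multigraph stays connected and even, contrary to the
choice of $\cP$. Hence each path has at most $q$ vertices.

If $|\cP|>2(q-1)$, then at least $q$ edges of the multigraph lie
outside a fixed spanning tree, and they contain a cycle. Deleting the
paths of this cycle gives a smaller tour. Therefore
$|\cP|\le2(q-1)$, and the bound follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm:above} and~\ref{thm:cliques}}
\label{sec:above}

We use the bound $t_*\ge9/4$, whose proof in Section~\ref{sec:below}
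does not depend on this section. It implies that every good number is
greater than $2$. We prove (a) and (b) for all good $t$, which includes
$t=4$.

\begin{proof}[Proof of Theorem~\ref{thm:above}(a)]
The balancing step below follows~\cite[Section~3]{Shan}. We include it
because our connector may have interior vertices and $t$ may be smaller
than $4$.

We may assume $\alpha<1$. Let $q_0$ and $\eta$ be as in
Theorem~\ref{thm:partition}, and choose $\tau\ll\eta,1/t$. Apply that
theorem with a number $\tau_0\ll\tau$ in place of $\tau$, and with a
sufficiently small function $f$. For $G$ as in the statement, we get a
partition satisfying (i)--(iii), where
\[
1/n\le\rho\ll\nu\ll\tau\ll\eta,\,1/t .
\]
Put $\lambda=\sqrt\rho$, and note that $\lambda n\ge\rho^{-1/2}$. Let
$\cU$ consist of the sets $V_i$ and $A_j\cup B_j$.
Lemma~\ref{lem:small} gives a connector $\cP_0$ on at most $2q_0^2$
vertices. Let $I$ be the set of its interior vertices.

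For a connector $\cP$ with interior set $I$, let $e_\cP(X)$ be the
number of ends of its paths that lie in $X$, and put
\[
d_j(\cP)=|A_j\setminus I|-|B_j\setminus I|
-\tfrac12\bigl(e_\cP(A_j)-e_\cP(B_j)\bigr)\qquad(j\in[\ell]).
\]
This is an integer, because the multigraph of $\cP$ is even. Also,
$|d_j(\cP_0)|\le\rho n+2q_0^2$. We shall add single edges to $\cP_0$
until all the numbers $d_j$ vanish.

\medskip
\noindent\textbf{The type digraph.}
Call the sets $V_i$, $A_j$, and $B_j$ \emph{types}. Let $\sigma$ fix
each $V_i$ and interchange $A_j$ with $B_j$. An unordered pair
$\{X,Y\}$ of types, possibly equal, is \emph{rich} if $G$ has a
matching of at least $\lambda n$ edges, each with one end in $X$ and
the other in $Y$. Define a digraph $\cD$ on the types by letting
$X\to Y$ when $\{\sigma(X),Y\}$ is rich. Then
\begin{equation}\label{eq:sym}
X\to Y\quad\text{if and only if}\quad\sigma(Y)\to\sigma(X).
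\end{equation}
For each pair that is not rich, take a maximum matching between its
types, and let $Z$ be the set of all vertices of these matchings. Then
$|Z|\le2q_0^2\lambda n$, and the ends of any edge of $G-Z$ have types
that form a rich pair.

\begin{claim}\label{cl:path}
For every type $X$, the digraph $\cD$ has a directed path from $X$ to
$\sigma(X)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:path}]
Let $\cH$ be the vertex set of a strong component of $\cD$ that is
reachable from $X$ and that no arc leaves. By \eqref{eq:sym},
$\sigma(\cH)$ is also the vertex set of a strong component. Suppose
that $\sigma(\cH)\ne\cH$, so that these two sets are disjoint. Let $W$
be the union of the types in $\cH$, and let $W'$ be the union of the
types in $\sigma(\cH)$. Then $W\cap W'=\emptyset$, $|W'|\ge\eta n$, and
$|W|\le|W'|+q_0\rho n$.

Consider an edge $xw$ of $G-Z$ with $x\in\sigma(Y)$ and $Y\in\cH$.
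There is an arc from $Y$ to the type of $w$, so $w\in W$. Thus all
vertices of $W'\setminus Z$ are isolated in $G-(W\cup Z)$. There are at
least two of them, and $G$ is $2$-tough, so
\[
2\bigl(|W'|-|Z|\bigr)\le|W|+|Z|\le|W'|+q_0\rho n+|Z|.
\]
It follows that $\eta\le q_0\rho+6q_0^2\lambda$, which contradicts
$\rho\ll\eta$.

Hence $\sigma(\cH)=\cH$. Choose $Y\in\cH$. There are directed paths
from $X$ to $Y$ and from $Y$ to $\sigma(Y)$, and \eqref{eq:sym} gives
one from $\sigma(Y)$ to $\sigma(X)$.
\end{proof}

\medskip
\noindent\textbf{Balancing.}
Suppose that the current connector $\cP$ has $d_j(\cP)>0$. By
Claim~\ref{cl:path}, $\cD$ contains a directed path
$X_0X_1\cdots X_h$ with $X_0=B_j$, $X_h=A_j$, and $h<q_0$. For each
$i\in[h]$, choose an edge $a_ib_i$ with $a_i\in\sigma(X_{i-1})$ and
$b_i\in X_i$, so that these edges are disjoint from each other and from
the paths of $\cP$. Add them to $\cP$ as paths of length one.

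The vertices $a_1$ and $b_h$ lie in $A_j$. For $i<h$, the vertices
$b_i$ and $a_{i+1}$ lie in a common set $V_{i'}$ or on opposite sides
of a common set $A_{j'}\cup B_{j'}$. So the new family is a connector,
$d_j$ has decreased by one, and the other numbers $d_{j'}$ are
unchanged. If $d_j(\cP)<0$, we use a path from $A_j$ to $B_j$ in the
same way.

After at most $q_0(\rho n+2q_0^2)$ steps, all the numbers $d_j$ are
zero. The total number of vertices used is at most
\[
2q_0^2+2q_0^2(\rho n+2q_0^2)<\lambda n .
\]
Since each edge is selected from a matching with at least $\lambda n$
edges, all the required choices are possible. Let $\cP$ be the final
connector.

\medskip
\noindent\textbf{Linking inside the clusters.}
Since $|I|\le2q_0^2$, the definitions show that each
$G[V_i\setminus I]$ is a robust $(\nu/2,2\tau)$-expander, and each
$G[A_j\setminus I,B_j\setminus I]$ is a bipartite robust
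$(\nu/2,2\tau)$-expander. All these graphs have minimum degree at least
$\eta n/2$. Divide the ends of $\cP$ in each cluster into pairs in any
way. There are fewer than $\lambda n$ pairs, where $\lambda\ll\nu$. The
number of pairs in $A_j$ minus the number in $B_j$ is
\[
\tfrac12\bigl(e_\cP(A_j)-e_\cP(B_j)\bigr)
=|A_j\setminus I|-|B_j\setminus I|.
\]
Theorem~\ref{thm:linkage} therefore provides the spanning linkages
needed in Lemma~\ref{lem:assemble}, and $G$ is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}(b)]
Put $\eta=\alpha^2/16$ and $\varepsilon=\eta/4$, and let $n$ be large.
Lemma~\ref{lem:bfkm} gives a partition $\cU$ of $V(G)$ into
$q\le8/\alpha$ sets of size at least $\alpha n/8$, each inducing a
graph of connectivity at least $\eta n$. By Lemma~\ref{lem:small},
there is a connector on at most $2q^2$ vertices. Let $I$ be its set of
interior vertices.

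Fix $U\in\cU$ and a division of the ends in $U$ into pairs. Deleting
at most $\eta n/2$ vertices from $G[U]$ leaves a graph of connectivity,
and hence minimum degree, at least $\eta n/2$. Such a graph has
diameter at most $6/\eta$. We can therefore join all the pairs but one
by disjoint paths of length at most $6/\eta$ that avoid $I$ and the
vertices of the other pairs. These paths and $I$ together have a
bounded number of vertices. Deleting them from $G[U]$ leaves a graph of
connectivity at least $\eta n/2>\varepsilon n$, in which
Theorem~\ref{thm:ce} gives a Hamiltonian path joining the last pair.
Now apply Lemma~\ref{lem:assemble}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}(c) and
Theorem~\ref{thm:cliques}]
Let $G$ be $t$-tough, and let $\cU$ be a partition of $V(G)$ into
cliques of size at least $m\ge5$. We may assume $|\cU|\ge2$. A complete
graph has a spanning linkage for any nonempty family of disjoint pairs.
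By Lemma~\ref{lem:assemble}, it is therefore enough to find a tour of
$G_\cU$.

Let $S$ be a cover of a partition of $\cU$ into $s\ge2$ classes, and
let $j$ be the number of classes all of whose vertices lie in $S$. Each
of the other classes contains a component of $G-S$, so
\begin{equation}\label{eq:vanish}
j\le|S|/m\qquad\text{and}\qquad s-j\le c(G-S)\le\max\{1,|S|/t\}.
\end{equation}
If $t=4m/(m-4)$, then $1/t+1/m=1/4$, and \eqref{eq:vanish} gives
$s\le1+|S|/4$. Lemma~\ref{lem:four} now proves
Theorem~\ref{thm:cliques}.

For Theorem~\ref{thm:above}(c), fix $t'$ with $t_*<t'<t$, and choose
$m\ge\max\{5,2t'\}$ with $1/t+1/m\le1/t'$. If $s-j\ge2$, then
\eqref{eq:vanish} gives $s\le|S|/t+|S|/m\le|S|/t'$. Otherwise
$j\ge s-1\ge s/2$, and so $|S|\ge ms/2\ge t's$. Thus $G_\cU$ is
$t'$-tough, and it has a tour because $t'$ is good.
\end{proof}

Part (d) follows from part (c) and the next lemma.

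\begin{lemma}\label{lem:star}
Let $R$ be the least integer such that every graph on $R$ vertices has
an independent set of size $r$ or a clique of size $2m$. If $G$ is
$K_{1,r}$-free and $\delta(G)\ge2R^2+R$, then $V(G)$ can be partitioned
into cliques of size at least $m$.
\end{lemma}

\begin{proof}
Any $R$ neighbors of a vertex of $G$ include a clique of size $2m$.
Take a maximal family $\mathcal Q$ of disjoint cliques of size $2m$,
and let $L$ be the set of uncovered vertices. By maximality, every
vertex of $G$ has fewer than $R$ neighbors in $L$. In particular, each
$u\in L$ has at least $2R^2$ neighbors outside $L$.

Let each $u\in L$ distribute $R$ units of flow equally among its
neighbors outside $L$. Each edge carries at most $1/(2R)$, so each
vertex outside $L$ receives at most $1/2$, and each member of
$\mathcal Q$ receives at most $m$. By the integrality theorem for
network flows, there is an integral flow in which each $u\in L$ sends
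$R$ units, each vertex receives at most one unit, and each member of
$\mathcal Q$ receives at most $m$ units. This assigns to the vertices
$u\in L$ pairwise disjoint sets $N_u\subseteq N_G(u)\setminus L$ of
size $R$, whose union has at most $m$ vertices in each member of
$\mathcal Q$.

Choose a clique $Q_u\subseteq N_u$ of size $m$ for each $u\in L$. The
cliques $Q_u\cup\{u\}$, together with what remains of the members of
$\mathcal Q$ after removing the sets $Q_u$, form the required
partition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Let $G$ be $(4r-3)$-connected and $K_{1,r}$-free, and suppose that
$c(G-S)\ge2$. Each component of $G-S$ has at least $4r-3$ neighbors in
$S$, and each vertex of $S$ has neighbors in at most $r-1$ components.
Hence $G$ is $t$-tough for $t=(4r-3)/(r-1)>4\ge t_*$, and
Theorem~\ref{thm:above}(d) applies.
\end{proof}

\section{Proofs of Theorems~\ref{thm:below} and~\ref{thm:bounds}}
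\label{sec:below}

We first show that every system without a tour can be realized in a
dense regular graph with no loss of toughness.

\begin{lemma}\label{lem:realize}
Let $t>0$, and let $(H,\cU)$ be a $t$-tough system with $q$ clusters
and no tour. Put $b=\Delta(H)+2$. For every sufficiently large odd
integer $D$, there is a $t$-tough $D$-regular graph $G$ with at most
$q(D+3)$ vertices such that
\begin{enumerate}[label=(\roman*)]
\item $V(G)$ can be partitioned into $q(b+1)$ cliques of size at least
$\lfloor D/(b+1)\rfloor$;
\item every cycle of $G$ misses at least $D/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in\cU$, put $s_U=\sum_{v\in U}d_H(v)$. Let $j=1$ if $s_U$ is
odd, and let $j=2$ if $s_U$ is even. Add new vertices to $U$ to obtain
a set $U^+$ of size $D+j+1$. We construct a graph $F_U$ on $U^+$ in
which each $v\in U$ has degree $d_H(v)+j$ and each new vertex has
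degree $j$.

First join each $v\in U$ to $d_H(v)+j$ new vertices, using different
new vertices for different $v$. If $j=1$, the number of unused new
vertices is $D+2-2|U|-s_U$, which is even, and we put a perfect
matching on them. If $j=2$, the number of used new vertices is
$s_U+2|U|$, which is even. In this case we put a perfect matching on
the used new vertices and a cycle through all the unused ones.

Let $G$ consist of the edges of $H$ and, for each $U$, the complement
of $F_U$ on $U^+$. Then $G$ is $D$-regular and has at most $q(D+3)$
vertices. Since $\Delta(F_U)\le b$, the Hajnal--Szemer\'edi
theorem~\cite{HS} gives a proper coloring of $F_U$ with $b+1$ colors
whose class sizes differ by at most one. The color classes are cliques
of $G$, which proves (i).

To check toughness, suppose that $c(G-S)=s\ge2$. By (i), we have
$s\le q(b+1)$. So if $|S|\ge D/2$, then $|S|\ge ts$ for large $D$.
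Otherwise each $U^+\setminus S$ has more than $D/2\ge2b+2$ vertices.
Any two of these vertices have a common neighbor in $U^+\setminus S$,
so this set induces a connected graph. The components of $G-S$
therefore divide $\cU$ into $s$ classes, and $S\cap V(H)$ is a cover of
this partition. Again $|S|\ge ts$.

Finally, suppose that a cycle $C$ contains a new vertex of every set
$U^+$. All neighbors of a new vertex lie in its own set, so $C$ has an
edge inside every $U^+$. Delete all edges of $C$ that lie inside these
sets. The nontrivial paths that remain are vertex-disjoint paths of
$H$. Following $C$, we obtain a closed walk in their multigraph that
uses each path once and passes through every cluster. Discarding the
paths with both ends in one cluster leaves a tour of $(H,\cU)$, a
contradiction. Hence every cycle misses all the new vertices of some
$U^+$, and (ii) follows.
\end{proof}

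\begin{proof}[Proof of Theorem~\ref{thm:below}]
Since $t<t_*$, some $t$-tough system has no tour. Apply
Lemma~\ref{lem:realize} to it, and take $K=2q(b+1)$. The independence
number is at most the number of cliques in (i).
\end{proof}

It remains to construct tough systems without tours. The next lemma
adapts the construction of Bauer, Broersma, and Veldman~\cite{BBV}. Its
vertices $w_1,\ldots,w_\ell$ replace the vertices of their graphs that
are adjacent to all others.

\begin{lemma}\label{lem:system}
For every integer $\ell\ge2$, there is a
$\frac{9\ell+4}{4\ell+3}$-tough system with $4\ell+3$ clusters and no
tour.
\end{lemma}

\begin{proof}
Put $p=2\ell+1$, $q=2p+1=4\ell+3$, and
\[
t=\frac{9\ell+4}{4\ell+3}=2+\frac{\ell-2}{q}.
\]
The clusters are $Z$ and $X_i,Y_i$ for $i\in[p]$. For each $i$, take
two vertex-disjoint triangles, each with one vertex in each of $Z$,
$X_i$, and $Y_i$. All $2p$ triangles are pairwise disjoint. Add
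vertices $w_1,\ldots,w_\ell$ to $Z$. For each $w_h$ and each cluster
$U\ne Z$, add $3q$ new vertices to $U$ and join them to $w_h$. There
are no other vertices or edges. In particular, each triangle is a
component of the resulting graph.

Let $S$ be a cover of a partition of the clusters into $s\ge2$ classes.
If some $w_h$ is not in $S$, then $S$ contains the $3q$ neighbors of
$w_h$ in a cluster outside the class of $Z$. In this case
$|S|\ge3q\ge ts$. So suppose that $S$ contains all of
$w_1,\ldots,w_\ell$. Let $j_i+1$ be the number of classes that contain
one of $Z$, $X_i$, and $Y_i$. Then $S$ contains at least $j_i$ vertices
of each of the two triangles with index $i$. Also
$\sum_ij_i\ge s-1$, since every class other than that of $Z$ is counted
at least once. As $s\le q$ and $\ell\ge2$, we get
\[
|S|\ge\ell+2(s-1)=2s+(\ell-2)\ge ts .
\]
Thus the system is $t$-tough.

Suppose that it has a tour. The paths of the tour use at most
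$2\ell<p$ edges incident with $w_1,\ldots,w_\ell$. Hence, for some $i$,
none of these edges has an end in $X_i\cup Y_i$. Every path of the tour
with an end in $X_i\cup Y_i$ then lies in one of the two triangles with
index $i$, and each triangle contains at most one path. Both $X_i$ and
$Y_i$ have degree at least two in the multigraph of the tour. So there
are exactly two such paths, and both join $X_i$ to $Y_i$. But then
$\{X_i,Y_i\}$ is a component of the multigraph that does not contain
$Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Lemma~\ref{lem:four} gives $t_*\le4$. Letting $\ell$ tend to infinity
in Lemma~\ref{lem:system} gives $t_*\ge9/4$. For $\ell=2$, that lemma
provides a $2$-tough system with $11$ clusters and no tour, and
Lemma~\ref{lem:realize} turns it into the required regular graphs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS}
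D.~Bauer, H.~J.~Broersma, and E.~Schmeichel,
Toughness in graphs---a survey,
\emph{Graphs Combin.} 22 (2006), 1--35.

\bibitem{BBV}
D.~Bauer, H.~J.~Broersma, and H.~J.~Veldman,
Not every $2$-tough graph is Hamiltonian,
\emph{Discrete Appl. Math.} 99 (2000), 317--321.

\bibitem{BFKM}
T.~Bohman, A.~Frieze, M.~Krivelevich, and R.~Martin,
Adding random edges to dense graphs,
\emph{Random Structures Algorithms} 24 (2004), 105--117.

\bibitem{ChenTang}
N.~Chen and Y.~Tang,
Hamiltonicity of $2$-tough chordal graphs,
arXiv:2612.16583.

\bibitem{CHS}
M.~Christoph, Z.~Hunter, and B.~Sudakov,
Thinning and sprinkling: from robust sampling to almost Hamiltonicity,
arXiv:2609.30165.

\bibitem{Chvatal}
V.~Chv\'atal,
Tough graphs and Hamiltonian circuits,
\emph{Discrete Math.} 5 (1973), 215--228.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H os,
A note on Hamiltonian circuits,
\emph{Discrete Math.} 2 (1972), 111--113.

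\bibitem{HS}
A.~Hajnal and E.~Szemer\'edi,
Proof of a conjecture of P.~Erd\H os,
in \emph{Combinatorial Theory and Its Applications II},
North-Holland, 1970, 601--623.

\bibitem{JW}
B.~Jackson and N.~C.~Wormald,
$k$-walks of graphs,
\emph{Australas. J. Combin.} 2 (1990), 135--146.

\bibitem{Jaeger}
F.~Jaeger,
A note on sub-Eulerian graphs,
\emph{J. Graph Theory} 3 (1979), 91--93.

\bibitem{KV}
T.~Kaiser and P.~Vr\'ana,
Hamilton cycles in $5$-connected line graphs,
\emph{European J. Combin.} 33 (2012), 924--947.

\bibitem{KLOS}
D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden,
The robust component structure of dense regular graphs and applications,
\emph{Proc. Lond. Math. Soc.} 110 (2015), 19--56.

\bibitem{SV}
L.~Segal and J.~Verstra\"ete,
Polynomial length cycles in tough graphs,
arXiv:2609.16398.

\bibitem{Shan}
S.~Shan,
Chv\'atal's toughness conjecture for dense almost regular graphs,
arXiv:2611.12519.

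\end{thebibliography}
\end{document}
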